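\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\HH}{\mathsf{H}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\AS}{\mathsf{AS}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\DL}{\mathrm{D.}\mathsf{L}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\MM}{\mathfrak{M}}

\title{Syntactic conservativity of residuation and its cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Display calculi, tense logics and bunched logics extend a modal language with the residuals of its operators. For logics with Sahlqvist axioms this extension is conservative, but the usual argument goes through canonical models and does not say how to remove the residuals from a proof, or at what cost. We answer both questions over a classical base. For every logic with finitely many inductive (in particular, Sahlqvist) axioms, we transform a $k$-line proof with residuals of a residual-free formula $\tau$ into a residual-free proof whose size is bounded by a tower of exponentials of height $O(k+|\tau|)$. This is optimal up to a constant factor in the height, already when the only axiom is associativity. In particular, there are wand-free theorems of Boolean BI which have proofs of $O(n)$ lines with the magic wand, while the length of their wand-free proofs is at least a tower of height $n-O(1)$, even if the substitution rule is allowed. The same gap separates a bimodal Sahlqvist logic from its minimal tense extension.
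\end{abstract}

\tableofcontents

\section{Introduction}

Many proof systems for modal and substructural logics work in a language larger than that of the logic they are meant to capture. The rules of a display calculus \cite{Bel} presuppose that every operator has residuals: past modalities for a diamond, implications for a fusion. One therefore has to show that the residuals yield no new theorems in the original language. This \emph{conservativity} property fails for some finitely axiomatized modal logics (see \cite{HL}). We first recall what is known about the logics for which it holds.

In \cite{Kra}, the tense logics with a proper display calculus are characterized by the shape of their axioms. In \cite{GMPTZ}, this is extended to arbitrary signatures, and the structural rules are computed from the minimal valuations of Sahlqvist theory. Conservativity follows from canonicity, because the powerset algebra of the canonical frame has residuals. This argument applies to all the inductive axioms of \cite{GV}, and canonicity also has a constructive version \cite{CP}, but no bound on proofs comes with it. In \cite{CGPT}, the opposite passage, from the axioms to the display calculus, is made effective for all analytic inductive axioms. In \cite{DGP}, the display format is extended beyond analytic axioms.

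Syntactic arguments for conservativity have been found for particular logics. In \cite{GPT}, display-style calculi for tense logics with path axioms are converted into nested calculi in which the modal fragment can be separated. In \cite{CDGT}, this method is applied to full intuitionistic linear logic. The latter paper also explains the obstacle: even a cut-free display derivation of a residual-free formula passes through sequents that have no reading in the original language. The adjunct elimination theorems for spatial logics \cite{Loz,DGG} concern a different matter, namely the removal of residuals from formulas over particular models.

The closest quantitative results are in \cite{Jer}, which builds on the lower bounds of \cite{Hru}. There, the substitution rule is shown to shorten proofs exponentially in modal logics of infinite branching, and to be eliminable with polynomially many lines in extensions of $\mathsf{KB}$, where the box is the residual of the diamond. Proofs with substitution are also related to proofs in certain bimodal expansions. Substitution can always be removed at exponential cost, so gaps obtained by simulating it are at most exponential.

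\medskip

To our knowledge, it has remained open how to eliminate residuals from proofs uniformly for all Sahlqvist logics, and how much residuals can shorten proofs. We settle both questions for logics with a classical base. Put $t_0=1$ and $t_{n+1}=2^{t_n}$. For every logic with finitely many inductive axioms, we turn a $k$-line proof with residuals of a residual-free formula $\tau$ into a residual-free proof of size $t_{O(k+|\tau|)}$ (Theorem \ref{thm:upper}). We prove a matching lower bound for the logic of one associative operator and for Boolean BI (Theorem \ref{thm:lower}). The lower bound concerns Hilbert proofs, with arbitrary residual-free lemmas, and it survives the addition of substitution.

The upper bound uses Belnap's cut elimination \cite{Bel} and an effective form of the compactness argument of Sambin and Vaccaro \cite{SV}. The short proofs in the lower bound use the doubling argument behind the first-order speed-up theorems of Statman and Orevkov \cite{Sta,Ore}, in the form of Solovay's shortening of cuts (see \cite{Pud}). What has to be shown is that no residual-free lemmas can replace this argument.

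\paragraph{Structure of the paper}
Section \ref{sec:prelim} fixes the logics and introduces a display calculus for inductive axioms. Section \ref{sec:properties} embeds Hilbert proofs into this calculus and bounds cut elimination. Section \ref{sec:upper} eliminates the residuals, and Section \ref{sec:lower} proves that the resulting bound is optimal. Section \ref{sec:conclusions} discusses the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modal logics and their residuated extensions}

A signature consists of finitely many constants $\kappa$ and finitely many operators $f$ of positive arity. \emph{Residual-free} formulas are built from variables and constants with $\top,\neg,\wedge$ and the operators. The other Boolean connectives are abbreviations, and so is the dual $f^\partial(\varphi_1,\dots,\varphi_m):=\neg f(\neg\varphi_1,\dots,\neg\varphi_m)$. The \emph{residuated} language has in addition the $m$-ary \emph{conjugates} $f^1,\dots,f^m$ of each $m$-ary operator $f$. The residual of $f$ in coordinate $i$ is obtained by negating the $i$th argument and the value of $f^i$, so it makes no difference which of the two is primitive. In $f^i(\varphi_1,\dots,\varphi_0,\dots,\varphi_m)$, the argument $\varphi_0$ stands in place $i$.

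A \emph{frame} is a set with an $(m+1)$-ary relation $R_f$ for each $m$-ary operator $f$. A \emph{model} adds a valuation of the variables and constants. We put
\begin{align*}
x_0\models f(\varphi_1,\dots,\varphi_m)&\iff \text{some }(x_0,\dots,x_m)\in R_f\text{ has }x_l\models\varphi_l\text{ for all }l\neq0,\\
x_i\models f^i(\varphi_1,\dots,\varphi_0,\dots,\varphi_m)&\iff \text{some }(x_0,\dots,x_m)\in R_f\text{ has }x_l\models\varphi_l\text{ for all }l\neq i.
\end{align*}

The residual-free Hilbert calculus $\HH$ has modus ponens and a finite complete set of classical axiom schemata. For each coordinate of each operator, it also has the monotonicity rule and axioms stating that $\bot$ and $\vee$ are preserved. The calculus $\HH^*$ has the same schemata in the residuated language, and both directions of the \emph{conjugation rules}
\[
\frac{\neg(\varphi_0\wedge f(\varphi_1,\dots,\varphi_m))}{\neg(\varphi_i\wedge f^i(\varphi_1,\dots,\varphi_0,\dots,\varphi_m))}.
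\]
Conjugated maps preserve joins, so in $\HH^*$ the other operator schemata are derivable from these rules. If $\LL$ is $\HH$ with finitely many further residual-free axiom schemata, then $\LL^*$ is $\HH^*$ with the same schemata, whose instances may now contain conjugates.

Proofs are sequences of formulas, called \emph{lines}. Substitution is not a rule unless we say so. The \emph{size} of a formula or proof is its number of symbols, each variable counting as one symbol. The \emph{depth} of a formula is the height of its syntax tree.

A rule is \emph{valid} on a class of frames if it preserves truth at all points in every model on such a frame. We use the following consequence of the J\'onsson--Tarski representation \cite{JT}; see also \cite[Chapters 4 and 5]{BRV}.

\begin{fact}\label{fact:basic}
Every rule valid on all frames is derivable in $\HH^*$. If it is residual-free, then it is derivable in $\HH$.
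\end{fact}

A fixed derivation can be instantiated, so each instance of a \emph{fixed} derivable rule costs $O(1)$ lines and linear size. In particular, our results do not depend on the choice between interderivable finite sets of schemata.

\subsection{Inductive axioms}

A formula is \emph{positive} if it is built from variables, constants, negated constants, $\top$ and $\bot$ with $\wedge$, $\vee$, the operators and their duals.

\begin{definition}\label{def:inductive}
Let $<$ be a strict partial order on the variables. The \emph{clauses with head $p$} are given by
\[
\eta::=\neg p\ \mid\ \theta\wedge\eta\ \mid\ f(\theta_1,\dots,\eta,\dots,\theta_m),
\]
where the formulas $\theta,\theta_l$ are positive and contain only variables $q<p$. An \emph{inductive axiom} is a formula
\[
A=\neg\sigma(\neg\xi_1,\dots,\neg\xi_r)
\]
of the following kind, for some $<$. The \emph{skeleton} $\sigma(z_1,\dots,z_r)$ is built with $\wedge$ and the operators from the placeholders $z_j$, each of which occurs once. Each $\xi_j$ is a clause or a positive formula; in the second case it is called a \emph{goal}.
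\end{definition}

These are the inductive formulas of \cite{GV}, written with diamonds. Every Sahlqvist formula is equivalent over $\HH$ to a conjunction of them. Until the end of Section \ref{sec:upper}, $\LL$ is a fixed extension of $\HH$ by finitely many inductive axioms, and all implicit constants may depend on $\LL$.

\subsection{The logics of an associative operator}

Take one binary operator $\varphi\cdot\psi$, and write $z\in x\circ y$ for $R(z,x,y)$. We write its conjugates as $\lhd$ and $\rhd$. Identifying a formula with its extension in a model, we have
\[
\chi\lhd\psi=\{x: (\{x\}\cdot\psi)\cap\chi\neq\emptyset\},\qquad
\varphi\rhd\chi=\{y: (\varphi\cdot\{y\})\cap\chi\neq\emptyset\}.
\]
These three connectives bind more strongly than the binary Boolean ones. Products are bracketed to the left, and we omit braces around singletons.

The logic $\AS$ has the two \emph{associativity axioms}
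\[
(p\cdot q)\cdot r\to p\cdot(q\cdot r),\qquad p\cdot(q\cdot r)\to(p\cdot q)\cdot r.
\]
The logic $\CM$ has in addition a constant $I$ and the axioms $p\cdot q\to q\cdot p$, $p\cdot I\to p$ and $p\to p\cdot I$. All these axioms are Sahlqvist. The logic $\AS^*$ is the associative Lambek calculus with Boolean connectives. The logic $\CM^*$ is Boolean BI (cf.~\cite{GL}), with separating conjunction $\varphi\cdot\psi$ and magic wand $\neg(\varphi\rhd\neg\psi)$.

A frame is \emph{associative} if the product of its subsets is associative. Canonical extensions preserve associativity and conjugation \cite{JT}, which gives the following.

\begin{fact}\label{fact:assoc}
Every rule valid on all associative frames is derivable in $\AS^*$.
\end{fact}

\subsection{The display calculi $\DL$}

Let $f$ range over the operators, and $g$ over the operators and their conjugates. \emph{Structures} are given by
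\[
S::={+\varphi}\mid{-\varphi}\mid 1\mid (S;S)\mid S\sqcup S\mid \hat g(S,\dots,S)\mid\check f(S,\dots,S).
\]
They are read as $\varphi$, $\neg\varphi$, $\top$, $\wedge$, $\vee$, $g$ and $f^\partial$, respectively. We treat the semicolon as associative and commutative, with unit $1$. A \emph{sequent} $S\vdash$ says that $S$ is true nowhere.

In the logical rules below, $g$ may also be $\wedge$, with the semicolon as $\hat g$, or the nullary connective $\top$, with $1$ as $\hat g$.
\begin{gather*}
\frac{}{{+\varphi};{-\varphi}\vdash}\,\mathrm{Id}\qquad
\frac{X;{+\varphi}\vdash\qquad Y;{-\varphi}\vdash}{X;Y\vdash}\,\mathrm{Cut}\qquad
\frac{X;{\mp\varphi}\vdash}{X;{\pm\neg\varphi}\vdash}\,{\pm\neg}\\[1ex]
\frac{X;\hat g(+\varphi_1,\dots,+\varphi_m)\vdash}{X;{+g(\varphi_1,\dots,\varphi_m)}\vdash}\,{+g}\qquad
\frac{X_1;{-\varphi_1}\vdash\quad\cdots\quad X_m;{-\varphi_m}\vdash}{\hat g(X_1,\dots,X_m);{-g(\varphi_1,\dots,\varphi_m)}\vdash}\,{-g}
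\end{gather*}
The basic structural rules are the following, where Dis may be used in both directions.
\begin{gather*}
\frac{X\vdash}{X;Y\vdash}\,\mathrm W\qquad
\frac{X;Y;Y\vdash}{X;Y\vdash}\,\mathrm C\qquad
\frac{X_0;\hat f(X_1,\dots,X_m)\vdash}{X_i;\hat f^i(X_1,\dots,X_0,\dots,X_m)\vdash}\,\mathrm{Dis}\\[1ex]
\frac{X;Y\vdash\qquad X;Z\vdash}{X;(Y\sqcup Z)\vdash}\,\mathrm{Join}\qquad
\frac{X;\hat f(Y_1,\dots,(Y_i;Z_i),\dots,Y_m)\vdash\quad(i=1,\dots,m)}{X;\hat f(Y_1,\dots,Y_m);\check f(Z_1,\dots,Z_m)\vdash}\,\mathrm{Box}
\end{gather*}
A substructure $U$ which is not in the scope of $\sqcup$ or of any $\check f$ can be \emph{displayed}: reversible applications of Dis bring the sequent to the form $X;U\vdash$. We never need to display other substructures.

Let $\theta$ be positive, and let $V$ assign a structure $V_p$ to each of its variables $p$. The structure $\hat\theta[V]$ is obtained by replacing $p,\kappa,\neg\kappa,\top,\bot$ by $V_p,{+\kappa},{-\kappa},1,{-\top}$, and each of $\wedge,\vee,f,f^\partial$ by its structural counterpart.

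\begin{definition}\label{def:rule}
Let $A$ be as in Definition \ref{def:inductive}, and let $X_1,\dots,X_r$ be structure variables. By recursion on $<$, let $V_p$ be the $\sqcup$-join of the structures $\sol(\xi_j,X_j)$ for all clauses $\xi_j$ with head $p$. The empty join is $-\top$, and
\begin{align*}
\sol(\neg p,X)&=X,\\
\sol(\theta\wedge\eta,X)&=\sol\bigl(\eta,(X;\hat\theta[V])\bigr),\\
\sol(f(\theta_1,\dots,\eta,\dots,\theta_m),X)&=\sol\bigl(\eta,\hat f^i(\hat\theta_1[V],\dots,X,\dots,\hat\theta_m[V])\bigr),
\end{align*}
where $i$ is the place of $\eta$. The rule of $A$ is
\[
\frac{X_j;\hat\xi_j[V]\vdash\quad(\xi_j\text{ a goal})}{\hat\sigma(X_1,\dots,X_r)\vdash}\,R_A.
\]
The calculus $\DL$ consists of the logical and basic structural rules, Id, Cut, and the rules $R_A$ for the axioms $A$ of $\LL$.
\end{definition}

For analytic axioms, this is essentially the rule computed in \cite{GMPTZ}. The structural boxes $\check f$ allow us to drop the restriction to analytic axioms.

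\begin{example}\label{ex:rules}
Write $\blacklozenge$ for the conjugate of $\Diamond$. The axiom $\Diamond\Box p\to\Box\Diamond p$ has skeleton $\Diamond z_1\wedge\Diamond z_2$, clause $\Diamond\neg p$ and goal $\Diamond p$. The non-analytic axiom $p\to\Diamond\Box p$ has skeleton $z_1\wedge z_2$, clause $\neg p$ and goal $\Diamond\Box p$. Their rules are
\[
\frac{X_2;\hat\Diamond\hat\blacklozenge X_1\vdash}{\hat\Diamond X_1;\hat\Diamond X_2\vdash}
\qquad\text{and}\qquad
\frac{X_2;\hat\Diamond\check\Diamond X_1\vdash}{X_1;X_2\vdash}.
\]
\end{example}

\section{Properties of the display calculi $\DL$}\label{sec:properties}

We first derive each axiom from its rule. The argument follows the one given for analytic inductive axioms in \cite[Sections 3 and 4]{CGPT}, with additional cases for structural boxes and joins.

\begin{lemma}\label{lem:positive}
Let $\theta$ be positive. If $V_q;{-q}\vdash$ is derivable for each variable $q$ of $\theta$, then so is $\hat\theta[V];{-\theta}\vdash$.
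\end{lemma}
\begin{proof}
By induction on $\theta$. The base cases are immediate, and for $\wedge$ and $f$ we apply $-g$. For a disjunction $\theta_1\vee\theta_2$, the induction hypothesis, W and the Boolean rules give $\hat\theta_i[V];{-\theta}\vdash$ for $i=1,2$, and we apply Join.

Let $\theta=f^\partial(\theta_1,\dots,\theta_m)$, and put $Y_i={+\neg\theta_i}$ and $Z_i=\hat\theta_i[V]$. The induction hypothesis and $+\neg$ give $Y_i;Z_i\vdash$. By W and Dis we obtain $\hat f(Y_1,\dots,(Y_i;Z_i),\dots,Y_m)\vdash$ for each $i$. Now apply Box, $+f$ and $-\neg$.
\end{proof}

\begin{prop}\label{prop:axioms}
For each axiom $A$ of $\LL$, the sequent ${-A}\vdash$ is derivable in $\DL$.
\end{prop}
\begin{proof}
Instantiate $X_j$ by ${+\neg\xi_j}$, so that $X_j;{+\xi_j}\vdash$ is derivable. We show by induction on $<$ that $V_p;{-p}\vdash$ is derivable. By Join (or by $-\top$ and W if the join is empty), it suffices to prove the following for every clause $\eta$ with head $p$:
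\[
\text{if } X;{+\eta}\vdash\text{ is derivable, then so is }\sol(\eta,X);{-p}\vdash.
\]
We use induction on $\eta$. If $\eta=\neg p$, we cut with ${-p};{-\neg p}\vdash$. If $\eta=f(\theta_1,\dots,\eta',\dots,\theta_m)$, then Lemma \ref{lem:positive}, Id and $-f$ give
\[
\hat f(\hat\theta_1[V],\dots,{+\eta'},\dots,\hat\theta_m[V]);{-\eta}\vdash.
\]
By Cut and Dis we get $\hat f^i(\hat\theta_1[V],\dots,X,\dots,\hat\theta_m[V]);{+\eta'}\vdash$, and the induction hypothesis for $\eta'$ applies. The case $\eta=\theta\wedge\eta'$ is the same, without Dis.

Lemma \ref{lem:positive} and $+\neg$ now give all premises of $R_A$. Starting from its conclusion, we display each connective of $\hat\sigma$, innermost first, and apply $+g$. A final application of $-\neg$ yields ${-A}\vdash$.
\end{proof}

\begin{prop}\label{prop:embedding}
If $\tau$ has an $\LL^*$-proof with $k$ lines, then ${-\tau}\vdash$ has a derivation of height $O(k)$ whose cut formulas have depth $O(k+|\tau|)$.
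\end{prop}
\begin{proof}
We may assume that the only operator schemata in the proof are the conjugation rules. We first bound the depth of the lines by a standard argument (cf.~\cite{CR}). Call a formula \emph{used} if it is a subformula of $\tau$, or the instance, in some step, of a subformula of the schema applied in that step. There are $O(k+|\tau|)$ used formulas. Define $\varphi^\circ$ recursively: the map fixes used atoms, commutes with the main connective of a used formula, and sends unused formulas to $\top$. It turns each step into an instance of the same schema, and $\tau^\circ=\tau$. A chain of proper subformulas has no repetitions, so every $\varphi^\circ$ has depth $O(k+|\tau|)$.

Next we replace each line $\varphi$ by ${-\varphi}\vdash$. Each of the finitely many schemata is simulated by a fixed derivation. For the classical schemata this holds because $\DL$ contains a classical sequent calculus, and for the axioms of $\LL$ it is Proposition \ref{prop:axioms}. For conjugation, the sequents
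\[
{-\neg(\psi\wedge g(\varphi_1,\dots,\varphi_m))}\vdash\qquad\text{and}\qquad{+\psi};\hat g(+\varphi_1,\dots,+\varphi_m)\vdash
\]
are interderivable by Id, Cut and the logical rules, so Dis applies. Derivations are closed under substitution of formulas for variables. Hence each line adds $O(1)$ to the height, and the cut formulas exceed the lines in depth by $O(1)$.
\end{proof}

The next lemma is Belnap's argument \cite{Bel}, with a count of heights.

\begin{lemma}\label{lem:reduction}
There is a constant $c\ge2$ with the following property. Suppose that $X;{+\varphi}\vdash$ and $Y;{-\varphi}\vdash$ have derivations of height at most $h$ whose cut formulas have smaller depth than $\varphi$. Then $X;Y\vdash$ has such a derivation of height at most $ch^2$.
\end{lemma}
\begin{proof}
Call an occurrence of a signed formula in the conclusion of a rule \emph{principal} if it does not lie within the value of a structure variable. Only Id and the logical rules have principal occurrences, and these are displayed. Let $\lambda,\bar\lambda$ be ${+\varphi},{-\varphi}$ in either order.

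\emph{Both occurrences principal.} If one of the last rules is Id, then the other derivation already ends in the required sequent. If $\varphi=\neg\psi$, we cut the two premises on $\psi$. If $\varphi=g(\varphi_1,\dots,\varphi_m)$, the premises are $X;\hat g(+\varphi_1,\dots,+\varphi_m)\vdash$ and the sequents $X_i;{-\varphi_i}\vdash$. We display each ${+\varphi_i}$ in turn, cut, and undo the display. In all cases the new height exceeds the larger of the two given heights by at most a constant $c_0$.

\emph{Replacement.} Consider a derivation with some occurrences of $\lambda$ marked in its endsequent. We wish to replace them by a structure $U$, by recursion on the derivation. Each structure variable of a rule occurs exactly once in its conclusion. So we may copy the marks within its value to the premises, replace the marked occurrences there, and apply the rule again. This replaces all marked occurrences except possibly a principal one. If there is one, we have a derivation of some $Z;\lambda\vdash$ with $\lambda$ principal, and it remains to turn it into a derivation of $Z;U\vdash$.

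\emph{One occurrence principal.} Suppose that $U;\bar\lambda\vdash$ has a derivation of height $h_1$ with $\bar\lambda$ principal. Then the first case supplies the remaining step. Replacement in a derivation of height $h$ thus gives height at most $h_1+(c_0+1)h$.

\emph{General case.} Suppose that $U;\bar\lambda\vdash$ has any derivation of height at most $h$. The remaining step is now supplied by the preceding case, with the two sides exchanged: in that derivation we replace $\bar\lambda$ by $Z$. This adds at most $(c_0+1)h$ to the height of the derivation of $Z;\lambda\vdash$. Replacement in a derivation of height $h$ thus gives height at most $h(1+(c_0+1)h)$.
\end{proof}

\begin{cor}\label{cor:cutfree}
If $\tau$ has an $\LL^*$-proof with $k$ lines, then ${-\tau}\vdash$ has a cut-free derivation of height $t_{O(k+|\tau|)}$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:reduction} to the cuts of greatest depth, from the top down. The height $H(h)$ obtained from height $h$ satisfies $H(1)=1$ and $H(h+1)\le cH(h)^2$, so $H(h)\le c^{2^h}$. By Proposition \ref{prop:embedding}, we start from height $O(k)$ and need $O(k+|\tau|)$ such rounds.
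\end{proof}

\section{Syntactic conservativity}\label{sec:upper}

Call a structure \emph{pure} if all its formulas are residual-free. A pure structure may still contain the structural connectives $\hat f^i$. We replace each of their occurrences by a residual-free upper bound, and carry these bounds down a cut-free derivation. We treat the basic rules first, and then the rules $R_A$.

\subsection{Syntactic conservativity for the basic rules}

\begin{definition}
A \emph{certificate} for a pure structure $S$ assigns a residual-free formula, its \emph{value}, to each occurrence of a substructure, subject to the following conditions.
\begin{enumerate}
\item The values of ${+\varphi}$, ${-\varphi}$ and $1$ are $\varphi$, $\neg\varphi$ and $\top$.
\item At a semicolon, $\sqcup$, $\hat f$ or $\check f$, the value is obtained by applying $\wedge$, $\vee$, $f$ or $f^\partial$, respectively, to the values of the arguments.
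\item At $\hat f^i(S_1,\dots,S_0,\dots,S_m)$, where $S_l$ has value $\chi_l$ for $l\ne i$, the value is some formula $\chi_i$, and the certificate includes an $\LL$-proof of the \emph{side condition}
\[
\neg\bigl(\chi_0\wedge f(\chi_1,\dots,\neg\chi_i,\dots,\chi_m)\bigr).
\]
\end{enumerate}
A \emph{refutation} of $S$ is a certificate together with an $\LL$-proof of the negation of the value of $S$.
\end{definition}

\begin{lemma}\label{lem:merge}
From a pure structure $S$ and finitely many (possibly zero) certificates for it, we can construct in polynomial time a certificate for $S$, together with $\LL$-proofs that its value implies each of the given values.
\end{lemma}
\begin{proof}
At each occurrence of an $\hat f^i$, take the conjunction of the given values. This determines all other values. We prove the implications at every node, going from the leaves to the root and using monotonicity.

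It remains to prove the side conditions. The negation of the new value at $\hat f^i$ is equivalent to the disjunction of the negations of the given values. Since $f$ preserves finite joins in coordinate $i$, including the empty join, we may treat the disjuncts separately. For each of them, the claim follows from the given side condition by monotonicity. Each node requires polynomial work.
\end{proof}

\begin{prop}\label{prop:basic}
Consider an instance of Id, of a logical rule or of a basic structural rule in which all structures are pure. Refutations of its premises can be turned in polynomial time into a refutation of its conclusion.
\end{prop}
\begin{proof}
For each structure variable $X$, merge the certificates of all its occurrences in the premises by Lemma \ref{lem:merge}. Call the resulting value $x$, and use this certificate for $X$ in the conclusion.

By purity, the rule is not $\pm f^i$. So, unless it is Dis, its schema contains no $\hat f^i$. Replace each $X$ in the schema by $x$, each structural connective by its reading, and each sequent by the negation of the resulting formula. The premises so obtained are provable by monotonicity. The rule so obtained is an instance of a fixed residual-free rule valid on all frames, and Fact \ref{fact:basic} applies.

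For Dis read downwards, we have a proof of $\neg(x_0\wedge f(x_1,\dots,x_m))$. Give the new occurrence of $\hat f^i$ the value $\neg x_i$. Its side condition follows from this proof, and the value $x_i\wedge\neg x_i$ of the conclusion is refutable. For Dis read upwards, we have proofs of $\neg(x_i\wedge\chi)$ and $\neg(x_0\wedge f(x_1,\dots,\neg\chi,\dots,x_m))$ for some $\chi$. Monotonicity gives $\neg(x_0\wedge f(x_1,\dots,x_m))$.
\end{proof}

\subsection{Syntactic conservativity for inductive axioms}

\begin{example}
A refutation of the premise of the first rule in Example \ref{ex:rules} provides a value $\chi$ for $\hat\blacklozenge X_1$, with proofs of $x_1\to\Box\chi$ and $x_2\to\neg\Diamond\chi$. The axiom instance $\Diamond\Box\chi\to\Box\Diamond\chi$ then refutes $\Diamond x_1\wedge\Diamond x_2$.
\end{example}

In general, different occurrences of a structure $V_p$ receive different values, and we instantiate the axiom with their conjunction.

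\begin{prop}\label{prop:inductive}
The conclusion of Proposition \ref{prop:basic} also holds for each rule $R_A$.
\end{prop}
\begin{proof}
Merge the certificates of the occurrences of each $X_j$ as before, obtaining a value $x_j$. For each variable $p$ of $A$, consider all occurrences of $V_p$ that Definition \ref{def:rule} places in the premises, including those nested in other structures $V_q$. Let $\chi_p$ be the conjunction of their values, and write $[\chi]$ for the substitution $p\mapsto\chi_p$. We claim that
\begin{equation}\label{eq:claim}
\LL\text{ proves } x_j\to\neg\xi_j[\chi]\qquad(j=1,\dots,r).
\end{equation}

By monotonicity, $\theta[\chi]$ provably implies the value of each occurrence of $\hat\theta[V]$ in the premises. If $\xi_j$ is a goal, \eqref{eq:claim} follows from this and the refutation of the corresponding premise.

For clauses we need the following observation. Suppose that an occurrence of $\sol(\eta,Y)$ in the premises has value $\zeta$, that $Y$ has value $y$ there, and that $p$ is the head of $\eta$. Let $\eta\langle\zeta\rangle$ be obtained from $\eta$ by substituting $\zeta$ for $p$ and $\chi_q$ for each other variable $q$. Then
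\begin{equation}\label{eq:sol}
\LL\text{ proves } y\to\neg\eta\langle\zeta\rangle.
\end{equation}
This is shown by induction on $\eta$. If $\eta=\neg p$, then $\zeta=y$. If $\eta=\theta\wedge\eta'$, the induction hypothesis gives $y\wedge v\to\neg\eta'\langle\zeta\rangle$, where $v$ is the value of $\hat\theta[V]$, and $\theta[\chi]$ implies $v$. If $\eta=f(\theta_1,\dots,\eta',\dots,\theta_m)$, let $y'$ be the value of the occurrence of $\hat f^i$ introduced by $\sol$. Its side condition has the form $\neg(y\wedge f(v_1,\dots,\neg y',\dots,v_m))$, and $\theta_l[\chi]$ implies $v_l$. The induction hypothesis gives $\eta'\langle\zeta\rangle\to\neg y'$, so monotonicity yields \eqref{eq:sol}.

Now let $\xi_j$ be a clause with head $p$, and let $\omega$ be a conjunct of $\chi_p$, that is, the value of an occurrence of $V_p$. One of the disjuncts of $\omega$ is the value $\zeta$ of $\sol(\xi_j,X_j)$. Since $\xi_j$ is antitone in $p$, \eqref{eq:sol} gives $x_j\to\neg\xi_j\langle\omega\rangle$. The formula $\neg\chi_p$ is equivalent to the disjunction of the formulas $\neg\omega$. Moreover, $\xi_j$ preserves finite joins at the position of $\neg p$, because only conjunctions and operators lie above that position. Hence $x_j\to\neg\xi_j\langle\chi_p\rangle$ is provable, which is \eqref{eq:claim}.

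Finally, $A[\chi]$ is a residual-free axiom instance. Together with \eqref{eq:claim} and the monotonicity of $\sigma$, it gives $\neg\sigma(x_1,\dots,x_r)$. As $A$ is fixed, the construction takes polynomial time.
\end{proof}

\begin{thm}\label{thm:upper}
Let $\LL$ extend $\HH$ by finitely many inductive axioms. There is an algorithm which transforms every $\LL^*$-proof with $k$ lines of a residual-free formula $\tau$ into an $\LL$-proof of $\tau$ of size at most $t_{O(k+|\tau|)}$.
\end{thm}
\begin{proof}
Corollary \ref{cor:cutfree}, whose proof is effective, gives a cut-free derivation of ${-\tau}\vdash$ of height $h\le t_{O(k+|\tau|)}$. Each formula in it is a subformula of $\tau$, a constant or $\top$, so all its structures are pure. A premise is larger than its conclusion by at most a constant factor, so all sequents have size $|\tau|\,2^{O(h)}$.

Apply Propositions \ref{prop:basic} and \ref{prop:inductive} from the leaves to the root. The number of premises of a rule is bounded, and each level increases the size polynomially. We obtain a refutation of ${-\tau}$ of size $(|\tau|+2)^{2^{O(h)}}$. It contains an $\LL$-proof of $\neg\neg\tau$.
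\end{proof}

\section{Optimality of the bound}\label{sec:lower}

\subsection{The hard formulas}

Fix $n\ge2$. We use the variables $c,d,e_0,e_1$, the variables $a_i,\ell_i,s_i$ for $i\le n$, and the variables $b_i,p_i,q_i,r_i$ for $i<n$. We write $e$ for $e_0\vee e_1$.

The formulas below describe a machine with $n+1$ counters and a stack of bits. Multiplication by $a_i$ increments counter $i$, multiplication by $c$ pushes a bit, and $d$ says that the top bit is $1$. Stage $i$ starts in $s_i$. It traverses a binary tree whose depth is the value of counter $i$, and increments counter $i+1$ at each leaf. The states $p_i,q_i,r_i$ mean before, between and after the two subtrees of the current node. The variable $\ell_i$ recognizes leaves, $b_i$ denotes nonempty products of $a_{i+1}$, and $e$ is an unlimited supply.

Let $\gamma_n$ be the conjunction of
\[
\text{(G1)}\quad e\to c\cdot e_0,\quad e\to c\cdot e_1,\quad c\cdot e\to e,\qquad\qquad\text{(G2)}\quad\neg s_n,
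\]
and of the following formulas for each $i<n$. Here and below we drop the subscript $i$ and write $a',\ell',s'$ for $a_{i+1},\ell_{i+1},s_{i+1}$.
\[
\begin{array}{ll@{\qquad}ll}
\text{(S1)}&e_0\to e_0\cdot a' & \text{(S6)}&\neg d\wedge p\cdot c\to p,\quad d\wedge q\cdot c\to p\\
\text{(S2)}&a'\vee b\cdot b\to b & \text{(S7)}&\neg d\wedge(\neg q)\cdot c\to\neg r,\quad d\wedge(\neg r)\cdot c\to\neg r\\
\text{(S3)}&b\cdot d\to d,\quad b\cdot(\neg d)\to\neg d & \text{(S8)}&a'\cdot(p\wedge b\cdot\ell)\to r\\
\text{(S4)}&a\cdot\ell\cdot c\to\ell & \text{(S9)}&r\wedge b\cdot s\to s'\\
\text{(S5)}&s\to\ell',\quad a'\cdot s\to p
\end{array}
\]
Put $\boxdot\varphi:=\varphi\wedge\neg(\top\cdot\neg\varphi)\wedge\neg((\neg\varphi)\cdot\top)\wedge\neg(\top\cdot(\neg\varphi)\cdot\top)$, and define
\begin{align*}
\rho&:=\neg\bigl(e_0\cdot d\cdot e_0\ \vee\ e_0\cdot(\neg d)\cdot e_1\bigr),\\
\delta&:=\neg\bigl(\rho\wedge e_0\cdot(s_0\wedge a_0\cdot\ell_0)\cdot e\bigr),\\
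\tau_n&:=\boxdot\gamma_n\to\delta.
\end{align*}
The formula $\tau_n$ is residual-free and has size $O(n)$. Informally, it says that if the last stage is never reached, then the machine cannot be started.

\subsection{Short proofs with residuals}

Let $T:=e_0\rhd(\rho\lhd e)$, so that $x\in T$ iff $e_0\cdot x\cdot e$ meets $\rho$. Let $\Inv_i(J)$ consist of the three formulas
\[
a_i\to J,\qquad J\cdot J\to J,\qquad\neg(T\wedge s_i\wedge J\cdot\ell_i).
\]
For stage $i$ and a formula $J$, put
\begin{align*}
B&:=J\wedge b, & G&:=B\rhd(T\wedge p)\to B\rhd(T\wedge r),\\
K&:=\neg((\neg G)\lhd\ell), & J^-&:=K\wedge\neg(K\rhd\neg K).
\end{align*}
Thus $K=\{u:u\cdot\ell\subseteq G\}$ and $J^-=\{u\in K:K\cdot u\subseteq K\}$.

\begin{lemma}\label{lem:stage}
Suppose that \textup{(G1)}, the formulas \textup{(S1)--(S9)} of stage $i$ and $\Inv_{i+1}(J)$ are true everywhere in an associative model. Then so is $\Inv_i(J^-)$.
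\end{lemma}
\begin{proof}
The set $T$ has the following properties.
\begin{itemize}
\item[(T1)] If $x\in T$, then $a'\cdot x$ meets $T$.
\item[(T2)] If $x\in T$, then $x\cdot c$ meets both $T\setminus d$ and $T\cap d$.
\item[(T3)] If $x\cdot c$ meets $T$, then $x\in T$.
\end{itemize}
Indeed, (T1) follows from (S1), and (T3) from $c\cdot e\subseteq e$. For (T2), the inclusion $e\subseteq c\cdot e_j$ gives a point $x'\in x\cdot c$ such that $e_0\cdot x'\cdot e_j$ meets $\rho$. Then $x'\in T$, and by the definition of $\rho$ we have $x'\in d$ iff $j=1$.

By (S2) and $\Inv_{i+1}(J)$ we have $a'\subseteq B$ and $B\cdot B\subseteq B$. By (S3), every point of $B\cdot w$ agrees with $w$ on $d$.

\emph{Claim 1: $\ell\subseteq G$.} Let $w\in\ell$ and $x\in T\cap p\cap B\cdot w$. By (T1), choose $y\in T\cap a'\cdot x$. Then $y\in B\cdot w$, and $y\in r$ by (S8).

\emph{Claim 2: if $w\cdot c\subseteq G$, then $w\in G$.} Let $x\in T\cap p\cap B\cdot w$. By (T2), choose $x_0\in T\cap x\cdot c$ outside $d$. Then $x_0\in p$ by (S6), and $x_0\in B\cdot w_0$ for some $w_0\in w\cdot c$. Since $w_0\in G$, there is $y_0\in T\cap r\cap B\cdot w_0$, and $y_0\notin d$ because it agrees with $w_0$ and $x_0$. By associativity, $y_0\in y\cdot c$ for some $y\in B\cdot w$. Then $y\in T$ by (T3), and $y\in q$ by (S7).

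Now choose $x_1\in T\cap d\cap y\cdot c$. Again $x_1\in p$ by (S6), and $x_1\in B\cdot w_1$ for some $w_1\in w\cdot c\subseteq G$. So there is $y_1\in T\cap r\cap d\cap B\cdot w_1$, and $y_1\in z\cdot c$ for some $z\in B\cdot w$. By (T3) and (S7), $z\in T\cap r$. This proves Claim 2.

By (S4) and Claim 1,
\[
a\cdot\ell\cdot c\subseteq\ell\subseteq G\qquad\text{and}\qquad K\cdot a\cdot\ell\cdot c\subseteq K\cdot\ell\subseteq G.
\]
Claim 2 gives $a\subseteq K$ and $K\cdot a\subseteq K$, that is, $a\subseteq J^-$. If $u,v\in J^-$, then $u\cdot v\subseteq K\cdot v\subseteq K$ and $K\cdot u\cdot v\subseteq K$. Hence $J^-\cdot J^-\subseteq J^-$.

Finally, suppose that $w\in T\cap s\cap J^-\cdot\ell$. Then $w\in G$. By (T1) and (S5), $B\cdot w$ meets $T\cap p$, so it contains some $y\in T\cap r$. We have $y\in s'$ by (S9) and $w\in\ell'$ by (S5). Thus $y\in T\cap s'\cap J\cdot\ell'$, contrary to $\Inv_{i+1}(J)$.
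\end{proof}

\begin{prop}\label{prop:short}
The formula $\tau_n$ has an $\AS^*$-proof with $O(n)$ lines and size $2^{O(n)}$.
\end{prop}
\begin{proof}
We first derive $\delta$ from the assumption $\gamma_n$. Its conjuncts are extracted in $O(n)$ lines, and (G2) gives $\Inv_n(\top)$. Lemma \ref{lem:stage} states the validity of a single rule, with $J$ as a variable, which up to renaming does not depend on $i$ or $n$. By Fact \ref{fact:assoc}, $n$ applications of it take $O(n)$ lines. They yield $\Inv_0(J)$ for a formula $J$ of size $2^{O(n)}$. From $\Inv_0(J)$ we obtain $\delta$ by one more fixed valid rule.

It remains to discharge the assumption. Let $v$ be a fresh variable, and put
\[
P:=\boxdot v\ \vee\ \top\rhd\boxdot v\ \vee\ \boxdot v\lhd\top\ \vee\ \top\rhd(\boxdot v\lhd\top).
\]
In an associative model, call $x$ a \emph{part} of $y$ if $y\in\{x\}\cup\top\cdot x\cup x\cdot\top\cup\top\cdot x\cdot\top$. This relation is transitive, and $P$ is the set of parts of points of $\boxdot v$. Hence $\boxdot v\subseteq P\subseteq v$, and $P$ is closed under parts. In particular, the restriction of the model to $P$ is associative.

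Let $\varphi^P$ be obtained from $\varphi$ by replacing, recursively, $\psi\rhd\chi$ by $\psi^P\rhd(P\wedge\chi^P)$ and $\chi\lhd\psi$ by $(P\wedge\chi^P)\lhd\psi^P$. By induction, a point of $P$ satisfies $\varphi^P$ iff it satisfies $\varphi$ in the restriction. So the translation $\varphi\mapsto(P\to\varphi^P)$ takes each schema of $\AS^*$ to a fixed rule valid on associative frames.

Translate each line of our derivation, and substitute $\gamma_n$ for $v$. By Fact \ref{fact:assoc}, each translated step takes $O(1)$ lines, as do $P\to\gamma_n$ and $\boxdot\gamma_n\to P$. Since $\gamma_n$ and $\delta$ are residual-free, we obtain $P\to\delta$, and then $\tau_n$.
\end{proof}

\subsection{Long proofs without residuals}

We construct a commutative associative model in which the machine runs to completion, and then delete its large finite points. The frame has three sorts of points:
\begin{itemize}
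\item pairs $(m,k)$ with $m\in\mathbb N^{n+1}$ and $k\in\mathbb N$, of \emph{size} $\sum_i m_i+k$;
\item pairs $[m,w]$ with $m\in\mathbb N^{n+1}$ and $w\in\{0,1\}^*$, of \emph{size} $\sum_i m_i+|w|$;
\item four \emph{infinite} points $\infty_{\nu,j}$ with $\nu\in\{0,1\}$ and $j\in\mathbb Z_2$.
\end{itemize}
Points of the first two sorts are \emph{finite}. Each point $x$ has a \emph{kind} $(\alpha(x),\beta(x))$, given by
\[
\begin{array}{c|cccc}
x&(m,0)&(m,k),\ k>0&[m,w]&\infty_{\nu,j}\\\hline
\alpha(x)&0&0&1&\nu\\
\beta(x)&\{0\}&\mathbb Z_2&\{\text{last bit of }w\}&\{j\}
\end{array}
\]
where the last bit of the empty word $\varepsilon$ is taken to be $0$. The finite points are of four kinds.

The product is commutative. It is empty if $\alpha(x)=\alpha(y)=1$, and is otherwise given by
\begin{align*}
(m,k)\circ(m',k')&=\{(m+m',k+k')\},\\
[m,w]\circ(m',k)&=\{[m+m',wu]:u\in\{0,1\}^k\},\\
x\circ y&=\{\infty_{\alpha(x)+\alpha(y),\,j}:j\in\beta(x)+\beta(y)\}\quad\text{if $x$ or $y$ is infinite.}
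\end{align*}

\begin{lemma}\label{lem:frame}
This frame is associative and has the unit $(0,0)$.
\end{lemma}
\begin{proof}
The claim about the unit is immediate. If $\alpha(x)+\alpha(y)\le1$, then every $z\in x\circ y$ has $\alpha(z)=\alpha(x)+\alpha(y)$, and the union of the sets $\beta(z)$ is $\beta(x)+\beta(y)$.

Take three points $x,y,u$, and let $\nu$ be the sum of their $\alpha$-values. If $\nu\ge2$, both bracketings of their product are empty. If $\nu\le1$ and the points are finite, the two bracketings agree by the first two equations. If $\nu\le1$ and one point is infinite, both are equal to $\{\infty_{\nu,j}:j\in\beta(x)+\beta(y)+\beta(u)\}$.
\end{proof}

Write $\mathbf 1_i$ for the $i$th unit vector, $0\le i\le n$. The model $\MM$ on this frame has $I=\{(0,0)\}$ and
\begin{gather*}
e_j=\{\infty_{0,j}\},\qquad c=\{(0,1)\},\qquad d=\{x:\alpha(x)=1,\ \beta(x)=\{1\}\},\\
a_i=\{(\mathbf 1_i,0)\},\qquad b_i=\{(k\mathbf 1_{i+1},0):k\ge1\},\qquad\ell_i=\{[m,w]:m_i\le|w|\},\\
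s_i=\{[m,\varepsilon]:m_i\ge t_i\text{ and }m_j=0\text{ for all }j>i\}.
\end{gather*}
Let $v_i(w)$ be the rational number $\sum_{j=1}^{|w|}w_j2^{t_i-j}$. The variables $p_i,q_i,r_i$ hold exactly at the points $[m,w]$ with $m_i\ge t_i$ which satisfy, respectively,
\[
m_{i+1}\ge v_i(w),\qquad m_{i+1}\ge v_i(w)+2^{t_i-|w|-1},\qquad m_{i+1}\ge v_i(w)+2^{t_i-|w|}.
\]
All other variables are false everywhere. Let $\MM_N$ be the restriction of $\MM$ to the infinite points and the finite points of size at most $N$. It is commutative and has a unit, but it need not be associative.

\begin{lemma}\label{lem:countermodel}
If $1\le N<t_n$, then $\tau_n$ is false at $\infty_{1,0}$ in $\MM_N$.
\end{lemma}
\begin{proof}
We check that $\gamma_n$ is true everywhere. The formulas (G1) and (S1) hold by the third product equation; their finite witnesses have size $1$. The formula (G2) holds because the points of $s_n$ have size at least $t_n$. Multiplication by a point of $b$ preserves kinds, which gives (S3). The formulas (S2), (S4) and (S5) are immediate from the valuation.

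The formulas (S6) and (S7) follow from the equivalences
\begin{gather*}
[m,w]\in p\iff[m,w0]\in p,\qquad [m,w1]\in r\iff[m,w]\in r,\\
[m,w0]\in r\iff[m,w]\in q\iff[m,w1]\in p.
\end{gather*}
For (S8), a point $[m,w]$ of $p\wedge b\cdot\ell$ has $t_i\le m_i\le|w|$. Thus $2^{t_i-|w|}\le1$, and incrementing $m_{i+1}$ leads into $r$. For (S9), a point of $r\wedge b\cdot s$ has $w=\varepsilon$, has $m_j=0$ for $j>i+1$, and has $m_{i+1}\ge2^{t_i}=t_{i+1}$.

Hence $\boxdot\gamma_n$ is true everywhere. If $\infty_{1,0}\in e_0\cdot x\cdot e_j$, then $\alpha(x)=1$ and $\beta(x)=\{j\}$, so $\infty_{1,0}\in\rho$. The point $x=[\mathbf 1_0,\varepsilon]$ satisfies $s_0\wedge a_0\cdot\ell_0$, and $\infty_{1,0}\in e_0\cdot x\cdot e_0$. So $\delta$ is false at $\infty_{1,0}$.
\end{proof}

\begin{lemma}\label{lem:gap}
For any fewer than $t_{n-1}/4$ residual-free instances of the associativity axioms, there is $N$ with $1\le N<t_n$ such that all of them are true everywhere in $\MM_N$.
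\end{lemma}
\begin{proof}
The factors of a finite point are finite and no larger than it. Therefore
\begin{equation}\label{eq:absolute}
\text{a finite point of $\MM_N$ satisfies the same residual-free formulas in $\MM_N$ as in $\MM$.}
\end{equation}
Call $\varphi\cdot\psi$ the \emph{critical formula} of the instance $\varphi\cdot(\psi\cdot\chi)\to(\varphi\cdot\psi)\cdot\chi$, and call $\psi\cdot\chi$ the critical formula of its converse. For each given instance and each of the four kinds, record the least size of a finite point of that kind satisfying the critical formula in $\MM$, if there is one. Fewer than $t_{n-1}$ numbers are recorded. So for some $N=2^j$ with $0\le j<t_{n-1}$, none of them lies in $(N,2N]$. Note that $N<t_n$.

By symmetry, it suffices to treat an instance of the first form. Suppose that $z$ satisfies $\varphi\cdot(\psi\cdot\chi)$ in $\MM_N$, with witnesses $x,y,u$ for $\varphi,\psi,\chi$. By Lemma \ref{lem:frame}, there is a point $v\in x\circ y$ of $\MM$ with $z\in v\circ u$. If $v$ belongs to $\MM_N$, we are done.

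Otherwise $v$ is finite and larger than $N$. Then $x$ and $y$ are finite, so $v$ has size at most $2N$, and by \eqref{eq:absolute} it satisfies $\varphi\cdot\psi$ in $\MM$. The point $u$ is infinite, since otherwise $z$ would be finite and larger than $N$. By the choice of $N$, some finite point $v'$ of the same kind as $v$, and of size at most $N$, satisfies $\varphi\cdot\psi$ in $\MM$. By \eqref{eq:absolute} it does so in $\MM_N$ as well. A product with an infinite point depends only on kinds, so $z\in v'\circ u$. Thus $z$ satisfies $(\varphi\cdot\psi)\cdot\chi$ in $\MM_N$.
\end{proof}

\begin{thm}\label{thm:lower}
The residual-free formulas $\tau_n$, of size $O(n)$, have proofs with $O(n)$ lines and size $2^{O(n)}$ in $\AS^*$, and hence in Boolean BI. They are theorems of $\AS$, but:
\begin{enumerate}
\item every proof of $\tau_n$ in $\AS$ or $\CM$ contains at least $t_{n-1}/4$ instances of the associativity axioms;
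\item every proof of $\tau_n$ in $\AS$ or $\CM$ with the substitution rule has at least $t_{n-2}-2$ lines.
\end{enumerate}
\end{thm}
\begin{proof}
The positive claims follow from Proposition \ref{prop:short} and Theorem \ref{thm:upper}. All schemata of $\CM$ other than associativity preserve truth at all points of each $\MM_N$. So if a proof of $\tau_n$ had fewer than $t_{n-1}/4$ instances of associativity, Lemma \ref{lem:gap} would make $\tau_n$ true everywhere in some $\MM_N$ with $1\le N<t_n$. This contradicts Lemma \ref{lem:countermodel}.

Given a proof with substitution and $k$ lines, unfold it into a tree and push the substitutions to the leaves. Each rule has at most two premises, so the result has at most $2^k$ axiom instances. Hence $2^k\ge t_{n-1}/4$.
\end{proof}

\subsection{The setting of unary modalities}

The same gap occurs for tense extensions in the usual sense. Take two diamonds $\Diamond_1,\Diamond_2$ with conjugates $\blacklozenge_1,\blacklozenge_2$, and define
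\[
\varphi\cdot\psi:=\Diamond_1(\Diamond_1\varphi\wedge\Diamond_2\psi),\quad
\chi\lhd\psi:=\blacklozenge_1(\Diamond_2\psi\wedge\blacklozenge_1\chi),\quad
\varphi\rhd\chi:=\blacklozenge_2(\Diamond_1\varphi\wedge\blacklozenge_1\chi).
\]
Let $\AS_2$ be the bimodal logic with the two associativity axioms for this product. These are Sahlqvist axioms.

\begin{cor}\label{cor:tense}
The bounds of Theorem \ref{thm:lower} hold for $\AS_2$ and its minimal tense extension $\AS_2^*$.
\end{cor}
\begin{proof}
In a bimodal frame, put $z\in x\circ y$ iff there is a point $o$ with $zR_1o$, $oR_1x$ and $oR_2y$. The three defined connectives are the operator of this relation and its conjugates. By Fact \ref{fact:basic}, each step of the proof in Proposition \ref{prop:short} therefore takes $O(1)$ lines in $\AS_2^*$.

For the lower bounds, turn $\MM$ and $\MM_N$ into bimodal models by adding one such point $o$, with its three edges, for each triple $z\in x\circ y$. Let all variables be false at the new points. Every product is false at a new point, because old points have no $R_2$-successors. So all instances of associativity hold there. At old points, the product of any two bimodal formulas has its ternary meaning. A finite point of $\MM_N$ generates the same submodel in both bimodal models, so \eqref{eq:absolute} holds for all residual-free bimodal formulas. The proofs of Lemmas \ref{lem:countermodel} and \ref{lem:gap} and of Theorem \ref{thm:lower} now apply unchanged.
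\end{proof}

\section{Conclusions}\label{sec:conclusions}

\paragraph{Main contribution}
For every logic with finitely many inductive axioms over a classical base, residuals can be removed from proofs by an explicit syntactic procedure. Its cost is a tower of exponentials whose height is linear in the number of lines plus the size of the conclusion. For $\AS$, for the wand-free fragment $\CM$ of Boolean BI, and for the bimodal logic $\AS_2$, a tower of linear height is also necessary.

\paragraph{Scope}
Theorem \ref{thm:upper} allows operators of any arity and does not require the axioms to be analytic. Both bounds use Boolean negation: the upper bound in the treatment of Dis, and the lower bound in the hypotheses $\gamma_n$ and their discharge. We therefore make no claim about intuitionistic BI or about logics over non-distributive lattices. The two bounds match when the proof with residuals is measured in lines. When it is measured in symbols, the gap is still non-elementary, but the height of our lower bound is only logarithmic in that size.

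\paragraph{Further questions}
Which height is correct for the measure in symbols? Which inductive axioms admit an elementary elimination of residuals? The lower bound rests on \eqref{eq:absolute}: a residual-free formula cannot look from a point to the larger points of which it is a factor. It would be useful to know whether this asymmetry can be exploited for a single familiar unimodal axiom, such as $\Diamond\Box p\to\Box\Diamond p$.

\end{document}
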